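\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
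\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title[Fundamental Groups of Wild Character Varieties]{Fundamental Groups of Wild Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a generic wild character variety for $\GL(n,\C)$ on a Riemann surface of genus $g$, with arbitrary irregular classes and $\dim M>2$. We prove that $M$ is connected and compute its fundamental group. For unramified irregular classes the group is $\Z^{2g}$. Ramification contributes an explicit finite Abelian factor, and every finite Abelian group occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected Riemann surface of genus $g$, let $D\subset\Sigma$ be a non-empty finite set, and put $\Sigma^\circ=\Sigma\setminus D$. At each $p\in D$ fix a rational function $z$ that is a local coordinate. A {\it formal type} of rank $n$ assigns to each $p$ a formal connection
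\begin{equation}\label{eq:type}
\bigoplus_{i\in I_p}\big(\C((t_i)),\,d+\omega_i\big)^{\oplus n_i},
\qquad t_i^{r_i}=z,\qquad \omega_i=dq_i+\xi_i\frac{dt_i}{t_i}.
\end{equation}
Here $q_i\in t_i^{-1}\C[t_i^{-1}]$ has $r_i$ distinct Galois conjugates, $\xi_i\in\C$, $n_i\geq1$, and $\sum_{i\in I_p}r_in_i=n$. For $i\neq j$ in $I_p$, either $q_i$ and $q_j$ are not conjugate, or $q_i=q_j$ and $\xi_i-\xi_j\notin\Z$. Every formal connection with semisimple formal monodromy can be written in this way. The formal type is {\it unramified} if all $r_i=1$. It is {\it generic} if
$$\sum_{p\in D}\sum_{i\in I_p}v_i\Big(\xi_i+\frac{r_i-1}{2}\Big)$$
is an integer for $v_i=n_i$, but for no other non-zero vector of integers $0\leq v_i\leq n_i$ with $\sum_{i\in I_p}r_iv_i$ independent of $p$. By the Fuchs relation, a connection of generic formal type is irreducible. The Stokes data of the algebraic connections on $\Sigma^\circ$ of a given generic formal type are parametrized by a smooth affine symplectic variety $M$, the {\it wild character variety} \cite{Bo,BY}.

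These varieties include the character varieties of punctured surfaces with generic semisimple local monodromies (the tame case, where all $q_i=0$) and the monodromy manifolds of the Painlev\'e equations and their higher analogues. They are the Betti spaces of wild non-Abelian Hodge theory \cite{BB}.

For closed surfaces, fundamental groups of character varieties were computed in \cite{BGG,BL,BLR}. In the tame case, connectedness of $M$ is proved in \cite{HLRV} by counting points; see also the recent work \cite{Shu} on irreducibility. Less is known in the presence of irregular singularities. The points of $M$ over finite fields are counted in \cite{HMW} for unramified poles with regular semisimple leading terms. On $\PP^1$ with one unramified irregular pole, the connections on the trivial bundle form a quiver variety \cite{HY}, but this describes only an open part of $M$. To our knowledge, neither $\pi_0(M)$ nor $\pi_1(M)$ has been determined in the literature for general formal types. We do so here.

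Throughout, the formal type is generic, $M$ is non-empty, and
\begin{equation}\label{eq:standing}
\dim M>2,\qquad\text{or}\qquad \dim M=2\ \text{ and }\ \gcd\nolimits_i(n_i)=1 .
\end{equation}
Thus the only positive-dimensional generic varieties that we leave out are surfaces whose multiplicities have a common factor.

\begin{alphatheorem}\label{thm:unram}
If the formal type is unramified, then $M$ is connected and $\pi_1(M)\cong\Z^{2g}$. In particular, $M$ is simply connected when $\Sigma=\PP^1$.
\end{alphatheorem}

To state the ramified case, let $m_p=\gcd_{i\in I_p}(r_i)$. List the $n$ exponential factors at $p$ as $q^{(1)},\dots,q^{(n)}$, so that each conjugate of $q_i$ appears $n_i$ times. Let $\deg$ denote the degree in $z^{-1}$, with $\deg0=0$, and put
\begin{equation}\label{eq:delta}
\delta_i=n-\frac{n_i}{r_i}+\sum_{k=1}^n\deg\big(q_i-q^{(k)}\big),\qquad
\delta(p)=\min_{i\in I_p}\delta_i .
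\end{equation}
We call the data {\it minimal} if $n(2g-2)+\sum_p\delta(p)\geq0$. This always holds for $g\geq1$.

\begin{alphatheorem}\label{thm:ram}
For any ramification, $M$ is connected and $\pi_1(M)$ is Abelian. If the data are minimal, then
\begin{equation}\label{eq:main}
\pi_1(M)\,\cong\,\Z^{2g}\oplus\Big(\bigoplus_{p\in D}\Z/m_p\Z\Big)\Big/\big\langle(1,\dots,1)\big\rangle .
\end{equation}
Otherwise $g=0$, fewer than $n$ of the explicit substitutions of Proposition~\ref{prop:reduce} lead to minimal data, and \eqref{eq:main} holds with the integers $m_p$ of those data.
\end{alphatheorem}

As corollaries, we obtain the fundamental groups of the varieties with fixed determinant, and we realize every finite Abelian group as some $\pi_1(M)$. Both theorems follow from Theorem~\ref{thm:compare}, which identifies $\pi_1(M)$ with the first homology group of the surface swept out by a family of spectral curves.

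\begin{remark}
{\rm We use the method of \cite{BL}, where the fundamental group of a Higgs moduli space is read off from a Zariski open cotangent bundle. Connections and Higgs bundles are compared algebraically, through indecomposable bundles as in \cite{CB,CV}, so no harmonic metrics are needed. The level structures in Section~\ref{sec:conn} are modelled on the subgroups of \cite{Yu}; compare \cite{BS}. The spectral surfaces are those of \cite{KS,DDP}. Proposition~\ref{prop:jac} is close in spirit to the computation for Enriques surfaces in \cite{Sa}, and Proposition~\ref{prop:reduce} is a spectral version of the Katz--Deligne--Arinkin algorithm \cite{Ar}.}
\end{remark}

\section{Meromorphic connections}\label{sec:conn}

In this section we realize $M$ as a twisted cotangent bundle of a stack of bundles, and we let the twist vary.

We first work at one point $p\in D$. Let $K=\C((z))$ and $W_i=\C^{n_i}$. Group the indices $i\in I_p$ into blocks $a$ according to the value of $q_i$, and let $W_a$ be the sum of the $W_i$ in the block. The space underlying \eqref{eq:type} is $V=\bigoplus_a\C((t_a))\otimes W_a$. It is topologically graded by the eigenvalues of $\partial=z\,d/dz$, and so is $\fg=\End_K(V)$. Subscripts will refer to this grading. The form $\langle x,y\rangle=\Res\,\tr(xy)\,dz/z$ pairs $\fg_c$ perfectly with $\fg_{-c}$. The connection \eqref{eq:type}, contracted with $\partial$, is $\partial+Q+\Xi$, where $Q=\bigoplus_a\partial q_a$ and $\Xi$ acts on $W_i$ by $\xi_i/r_i$.

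The element $Q$ is semisimple, with centralizer $\fh=\bigoplus_a\End(W_a)((t_a))$. For $s>0$, let $\fg^s$ be the $K$-subspace on which the eigenvalues of $\mathrm{ad}\,Q$ have a pole of order exactly $s$ in $z$, and put $\fg^0=\fh$. The eigenprojections of $Q$ have degree zero. Hence $\fg=\bigoplus_s\fg^s$ is an orthogonal sum of graded $\fh$-bimodules. By the ultrametric inequality, $\bigoplus_{s'\leq s}\fg^{s'}$ is a subalgebra for every $s$. For $s>0$, the map $\mathrm{ad}\,Q:\fg^s_{\geq c}\to\fg^s_{\geq c-s}$ is bijective, and so $\langle[Q,x],y\rangle$ is a symplectic form on $\fg^s_{s/2}$.

Choose a Lagrangian $\fl^s\subset\fg^s_{s/2}$ that is an $\fh_0$-bimodule, as follows. Order the blocks, and take the whole $(a,b)$ part for $a<b$. The $(a,a)$ part is the tensor product of a symplectic space with $\End(W_a)$, equipped with the trace form; there take a Lagrangian in the first factor. Let $\fp_0\subset\fh_0$ be the stabilizer of flags in the $W_a$ obtained by ordering the summands $W_i$, and set
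$$\fp=\fp_0\oplus\fh_{>0}\oplus\bigoplus_{s>0}\big(\fl^s\oplus\fg^s_{>s/2}\big).$$
Since $(s+s')/2>\max(s,s')/2$ for $s,s'>0$, the lattice $\fp$ is an associative $\C[[z]]$-algebra. Its group of units $P$ is connected. The annihilator $\fp^\perp$ is the direct sum of the nilradical of $\fp_0$, of $\fh_{>0}$, and of the spaces $[Q,\fp\cap\fg^s]\subset\fg^s_{\geq-s/2}$. It contains $\fg_{>0}$.

For any $\lambda\in\C$ and any values of the $\xi_i$ we have $[\lambda\partial+Q+\Xi,\fp]\subset\fp^\perp$. Therefore $P$ acts by conjugation on the affine space of $\lambda$-connections
\begin{equation}\label{eq:affine}
\lambda\partial+Q+\Xi+\fp^\perp .
\end{equation}
Put $\fm=\bigoplus_i\End(W_i)((t_i))$.

\begin{lemma}\label{lem:normal}
Suppose that the $\xi_i$ in each block are distinct. Every element of \eqref{eq:affine} is $P$-conjugate to $\lambda\partial+Q+\Xi+B$ for some $B\in\fm_{>0}$.
\begin{enumerate}
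\item If $\lambda\neq0$ and $\xi_i-\xi_j\notin\lambda\Z$ for $i\neq j$ in each block, then one can take $B=0$.
\item If $\lambda=0$, then an element of $P$ conjugating one such normal form to another lies in $\fm_{\geq0}$.
\end{enumerate}
These assertions hold with coefficients in any $\C$-algebra.
\end{lemma}

\begin{proof}
Write the element as $\lambda\partial+Q+\Xi+y$, and let $s$ be the largest index for which the component $y^s\in\fg^s$ is non-zero. Suppose that $s>0$ and $y^s\in\fg_{\geq c}$, where $c\geq-s/2$. Then $y^s=[Q,x]$ with $x\in\fp\cap\fg^s_{\geq c+s}$. Conjugation by $1+x$ removes $y^s$. Since $y\in\fg_{\geq-s/2}$, the terms that it introduces have degree at least $c+s/2$, and they lie in $\bigoplus_{s'\leq s}\fg^{s'}$. So the iteration converges and removes the component in $\fg^s$.

By descending induction on $s$ we reach $y\in\fh\cap\fp^\perp$. As $Q$ is central in $\fh$, what remains is a logarithmic $\lambda$-connection in each variable $t_a$. Its residue is conjugate to $\Xi$ under the unipotent radical of $\fp_0^\times$. If $\lambda=0$, or if the condition in (1) holds, the usual recursion with the operators $\lambda c+\mathrm{ad}\,\Xi$ on $\fh_c$ removes the terms outside $\fm$, respectively all terms, of degree $c>0$. These are the only two cases that we use; for the remaining, resonant, values of $\lambda$ the first assertion is to be read with $\fh_{>0}$ in place of $\fm_{>0}$.

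For (2), the equation $[Q+\Xi,x]=xB-B'x$ splits along the $\fm$-bimodules $\fg^s$ with $s>0$, the off-diagonal part of $\fh$, and $\fm$. On each summand other than $\fm$, the term of lowest degree shows that $x$ vanishes. Only fixed $\C$-linear operators have been inverted, which gives the last assertion.
\end{proof}

Let $\cB$ be the stack of vector bundles $E$ on $\Sigma^\circ$ equipped, at each $p\in D$, with a $P$-orbit of isomorphisms $E\otimes K\cong V$. The group $P$ preserves the lattice $V_{\geq0}$ and contains a congruence subgroup. So $E$ extends to a bundle $\overline E$ on $\Sigma$ with a level structure, and $\cB$ is a smooth algebraic stack. We fix the degree by
\begin{equation}\label{eq:degree}
\deg\overline E+\sum_in_i\Big(\xi_i+\frac{r_i-1}2\Big)=0 .
\end{equation}

Choose $\xi^0=(\xi_i^0)$ such that $\sum_in_i\xi^0_i=0$ and such that, up to a factor, this is the only $\Q$-linear relation among the $\xi_i^0$. Put $\xi(\lambda)=\lambda\xi+(1-\lambda)\xi^0$. Let $\cM_\lambda$ be the stack of pairs $(E,\nabla)$, where $E\in\cB$ and $\nabla$ is a $\lambda$-connection on $E$ that lies at each $p$ in the space \eqref{eq:affine} formed with $\xi(\lambda)$. These stacks are the fibers of a morphism $\cM\to\C$.

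We say that $\lambda$ is {\it good} if $\lambda\neq0$ and $(q_i/\lambda,\,\xi_i(\lambda)/\lambda,\,n_i)$ is a generic formal type. The value $1$ is good, and hence so are all but countably many values. For good $\lambda$, Lemma~\ref{lem:normal} identifies the points of $\cM_\lambda$ with the connections of that formal type, because the automorphism group $\prod_i\GL(W_i)$ of \eqref{eq:type} is contained in $P$.

Let $\cE$ be the sheaf of endomorphisms of $E$ that lie in $\fp$ at each $p$. Its Serre dual $\cE^\vee\otimes K_\Sigma$ is defined in the same way by $\fp^\perp dz/z$. The deformation complex $\cE\to\cE^\vee\otimes K_\Sigma$ of $(E,\nabla)$ is self-dual, so its hypercohomology satisfies
\begin{equation}\label{eq:euler}
\dim\mathbb H^1-2\dim\mathbb H^0=2h-2,\qquad\text{where } h=\dim\cB+1 .
\end{equation}
Call the pair {\it simple} if $\mathbb H^0=\C$. Then $\mathbb H^2=\C$ is detected by the trace, and the trace of the obstruction vanishes by \eqref{eq:degree} and the choice of $\xi^0$. Thus the simple pairs form a $\C^*$-gerbe over an algebraic space $Z$, which is smooth over $\C$ of relative dimension $2h$.

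For good $\lambda$ all pairs are irreducible, and hence simple. Irreducibility also bounds the gaps between the Harder--Narasimhan slopes of $\overline E$, so $\cM_\lambda$ is of finite type. The Riemann--Hilbert map $Z_1\to M$ is bijective \cite{Ma,BY}. It is holomorphic, because Stokes matrices vary holomorphically in families of constant formal type \cite{BV}. It is therefore biholomorphic, and $\dim M=2h$.

\begin{lemma}\label{lem:image}
The image $\cI$ of $\cM_\lambda\to\cB$ is the same for all good $\lambda$. It is contained in the image of $\cM_\lambda$ for every $\lambda\in\C$.
\end{lemma}

\begin{proof}
The admissible $\lambda$-connections on $E$ are the sections of a torsor under $\cE^\vee\otimes K_\Sigma$. By Serre duality, the class of this torsor is a linear form on the algebra $H^0(\cE)$. Comparing the local models with a connection on $\Sigma^\circ$, we find that this form is
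$$x\longmapsto\lambda\Big(\mathrm{at}(x)+\sum_p\sum_{0\leq c<1}c\,\tr(x|\mathrm{gr}_cV)\Big)
+\sum_i\xi_i(\lambda)\,\tr(x|W_i)+\sum_p\langle Q,x\rangle .$$
Here $x$ acts on $W_i$ through the homomorphism $\fp\to\fp_0\to\End(W_i)$, and $\mathrm{at}$ is the Atiyah class of $\overline E$. By \cite{At}, the latter vanishes on nilpotent endomorphisms, and on an idempotent it gives the degree of the image.

An idempotent $e\in\fp$ is $P$-conjugate to its component of degree zero. Since $\langle Q,\cdot\rangle$ is $P$-invariant on $\fp$, we get $\langle Q,e\rangle=0$. So the value of the form on an idempotent $e\in H^0(\cE)$ is
$$\lambda\deg(e\overline E)+\sum_iv_i\Big(\xi_i(\lambda)+\lambda\frac{r_i-1}2\Big),\qquad v_i=\tr(e|W_i).$$
This is zero for $e=1$. If $\lambda$ is good, it is non-zero for $e\neq0,1$. On a nilpotent $x$ the value of the form is $\sum_p\langle Q,x\rangle$, which does not depend on $\lambda$.

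For good $\lambda$, the image therefore consists of those $E$ for which $H^0(\cE)$ is a local algebra and $\sum_p\langle Q,\cdot\rangle$ vanishes on its radical. For such $E$ the form vanishes for every $\lambda$.
\end{proof}

The set $\cI$ is constructible. Divide it into finitely many smooth connected locally closed substacks $\cI^\alpha$ on which $\dim H^0(\cE)$ is constant, in such a way that the closure in $\cI$ of each is a union of strata. Let $\cM^\alpha\subset\cM$ be the preimage of $\cI^\alpha$. By Lemma~\ref{lem:image} and base change,
\begin{equation}\label{eq:bundle}
\cM^\alpha\longrightarrow\cI^\alpha\times\C\quad\text{is a bundle of affine spaces.}
\end{equation}
In particular, $\dim\cM^\alpha_\lambda$ is independent of $\lambda$. Since the stack $\cM_1$ has dimension $2h-1$, we conclude that $\dim\cM_0\geq2h-1$.

\section{Spectral curves}\label{sec:spec}

We now study the stack $\cM_0$ of Higgs bundles. From here on, the forms $\omega_i$ are taken with the residues $\xi_i^0$.

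Let $\theta$ be the tautological $1$-form on $T^*\Sigma^\circ$. For each $i$, take a chart with coordinates $(t_i,u)$, where $u\in\C$ and $t_i$ is near $0$, and glue its part $t_i\neq0$ to $T^*\Sigma^\circ$ by the \'etale map
$$z=t_i^{r_i},\qquad\theta=\omega_i+u\,dt_i .$$
This adds an affine line $L_i=\{t_i=0\}$, and we obtain a smooth algebraic space $S\to\Sigma$. Relative to $dz$, the difference of two distinct conjugates of the forms $\omega_i$ has a pole of order at least $1$ in $z$, whereas $dt_i$ has a pole of order $1-1/r_i<1$. Hence $S$ is separated, and so it is a smooth quasi-projective surface. The form $d\theta=du\wedge dt_i$ is symplectic on all of $S$.

A compact effective divisor $C\subset S$ is finite over $\Sigma$. We call the numbers $C\cdot L_i$ its {\it multiplicities}. Let $\cA$ be the set of such divisors with multiplicities $n_i$; these are the {\it spectral curves}. Over $\Sigma^\circ$, a curve $C\in\cA$ is defined by a monic polynomial $f(\theta)$ of degree $n$. At $p$, it has $n_i$ roots of the form $\omega_i+O(1)\,dt_i$, together with their conjugates. It follows from \eqref{eq:delta} that, near $L_i$,
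\begin{equation}\label{eq:order}
f/dz^n=t_i^{-r_i\delta_i}\cdot(\text{a local equation of }C).
\end{equation}
The same holds for any multiplicities, and $\delta_i$ is linear in them. So the class of a compact divisor in $\mathrm{Pic}(S)$ depends linearly on its multiplicities. The residue theorem for $\theta$ gives $\sum_i(C'\cdot L_i)\xi_i^0=0$ for every compact curve $C'$. By the choice of $\xi^0$,
\begin{equation}\label{eq:prop}
\text{every compact curve in $S$ has multiplicities proportional to $(n_i)$.}
\end{equation}

By Lemma~\ref{lem:normal}, the structure at $p$ of an object of $\cM_0$ amounts to free $\C[[t_i]]$-modules of rank $n_i$, each with an endomorphism $u$ defined by $B\,dz/z=u\,dt_i$. We glue these modules to the usual spectral sheaf on $T^*\Sigma^\circ$. This identifies $\cM_0$ with the stack of pure one-dimensional sheaves $\cF$ on $S$ with support cycle in $\cA$ and with $\chi(\cF)=\chi(\overline E)$. Riemann--Roch and Serre duality give
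$$\dim\Ext^1(\cF,\cF)-2\dim\End(\cF)=C^2 .$$
Comparing with \eqref{eq:euler}, we see that $C^2=2h-2$. Thus spectral curves have arithmetic genus $h\geq1$.

The next lemma is a form of the isotropy of Hitchin fibers; compare \cite{Gi}.

\begin{lemma}\label{lem:fiber}
The stack of pure sheaves on $S$ with a fixed compact support cycle $C$ has dimension at most $C^2/2$.
\end{lemma}

\begin{proof}
Stratify the reduced stack by gerbes over smooth varieties $T$. After an \'etale base change, $T$ carries a family $\cF$ whose Kodaira--Spencer maps $T_tT\to\Ext^1(\cF_t,\cF_t)$ are injective. The target has the non-degenerate alternating form $\tr(a\circ b)$ of \cite{Mu}. We claim that its pull-back to $T$ vanishes.

The pull-back is additive in exact sequences of flat families. After shrinking $T$ and passing to a finite \'etale cover, $\cF$ has a filtration with flat quotients of two kinds: structure sheaves of points moving on $C$, and direct images of line bundles on the normalization $\widetilde C$ of a component of $C$. For the first kind, the Kodaira--Spencer map has rank at most one. For the second, the form factors through $H^2(\widetilde C,\cO)=0$. This proves the claim.

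Hence $\dim T\leq C^2/2+\dim\End(\cF_t)$, while the stratum has dimension $\dim T-\dim\End(\cF_t)$.
\end{proof}

Let $\cC\subset\cA\times S$ be the universal spectral curve, and let $S'\subset S$ be the union of all spectral curves.

\begin{lemma}\label{lem:base}
The set $\cA$ is an affine space of dimension $h$. Its general member is smooth, all its members are connected, and the non-reduced members have codimension at least two. The set $S'$ is Zariski open, $\cC\to S'$ is a bundle of affine spaces, and $S\setminus S'$ contains no compact curve.
\end{lemma}

\begin{proof}
Fix $C_0\in\cA$, with polynomial $f_0$. Let $\cV\subset H^0(S,\cO(C_0))$ be the space of rational functions that tend to $0$ at infinity on every fiber of $T^*\Sigma^\circ$ and on every $L_i$. If $f$ defines a spectral curve, then $f/f_0$ restricts on each of these lines to a ratio of monic polynomials of equal degree, so $f/f_0-1\in\cV$. Conversely, for $\varphi\in\cV$ the zero divisor of the section $1+\varphi$ has degree $n$ over $\Sigma^\circ$ and meets each $L_i$ exactly $n_i$ times. This accounts for all $n$ sheets near $p$, so the divisor is compact. Thus $\cA=1+\cV$.

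A regular function in $\cV$ is zero. By adjunction, restriction to $C_0$ therefore gives an injection
\begin{equation}\label{eq:res}
\cV\hookrightarrow H^0(C_0,K_{C_0}).
\end{equation}
The same reasoning shows that an integral compact curve $C'$ moves in a family of dimension at most $1+C'^2/2$. On the other hand, $\dim\cM_0\geq2h-1$ and Lemma~\ref{lem:fiber} give $\dim\cA\geq h$.

If $\gcd(n_i)=1$, then every spectral curve is integral by \eqref{eq:prop}. Otherwise $C^2>0$ by \eqref{eq:standing}. Suppose then that $C=C_1+\dots+C_k$ with $k\geq2$ and all $C_j$ integral. The classes of the $C_j$ are proportional, and their squares are positive and even. So $C_j\cdot C_l\geq2$, and $C$ is connected. Such curves form a family of dimension at most
$$\sum_j\Big(1+\frac{C_j^2}2\Big)=h+k-1-\sum_{j<l}C_j\cdot C_l\leq h-(k-1)^2,$$
and the bound drops further if two of the $C_j$ coincide. Hence the general member of $\cA$ is integral, and the non-reduced members have codimension at least two.

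Now take $C_0$ integral. Then \eqref{eq:res} is an isomorphism and $\dim\cA=h$. The dualizing sheaf of an integral Gorenstein curve of positive arithmetic genus is globally generated, so the base locus $Y$ of $\cV$ is disjoint from $C_0$. No section $1+\varphi$ vanishes at a point of $Y$, whereas vanishing at any other point defines a hyperplane in $\cA$. Thus $S'=S\setminus Y$ and $\cC\to S'$ is a bundle of affine spaces. In particular $\cC$ is smooth, and so is the general spectral curve.

A compact curve in $Y$ would be disjoint from $C_0$. It would also have degree less than $n$ over $\Sigma$, since a non-zero $\varphi\in\cV$ vanishes on it. By \eqref{eq:prop}, the first property is impossible when $C_0^2>0$, and the second when $\gcd(n_i)=1$.
\end{proof}

Let $\cA'\subset\cA$ be the locus of reduced curves, and let $J\to\cA'$ be the relative Picard space of line bundles with the prescribed Euler characteristic. It is smooth and surjective over $\cA'$, and it is irreducible of dimension $2h$. It need not be separated, which does not affect the arguments below. The map $J\to Z_0$ is injective, and both spaces are smooth of the same dimension. So $J$ is open in $Z_0$.

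\begin{lemma}\label{lem:codim}
The substack of $\cM_0$ of sheaves not belonging to $J$ has dimension at most $2h-3$.
\end{lemma}

\begin{proof}
Over $\cA\setminus\cA'$ this follows from Lemmas~\ref{lem:fiber} and~\ref{lem:base}. Over a smooth curve there are no such sheaves. It remains to bound their dimension by $h-2$ over a singular reduced curve $C$. As $C$ is locally planar, line bundles are dense among its simple torsion-free sheaves of rank one \cite{AIK,MRV}. This gives the bound for simple sheaves. The others are direct sums of sheaves on complementary subcurves $C_1$ and $C_2$. By Lemma~\ref{lem:fiber}, they form a stack of dimension at most $(C_1^2+C_2^2)/2<C^2/2=h-1$.
\end{proof}

\section{Fundamental groups}\label{sec:pi}

We recall two topological facts. First, if $X$ is a connected complex manifold or smooth stack and $Y\subset X$ is a proper closed analytic subset, then $\pi_1(X\setminus Y)\to\pi_1(X)$ is surjective. Its kernel is normally generated by the meridians of the components of $Y$ of codimension one. Second, a $\C^*$-gerbe has the same fundamental group as its base, so we will not distinguish between the two.

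The first fact has a standard consequence (compare \cite[Lemma 1.5]{No}). Let $X\to T$ be a holomorphic map of connected manifolds, with $T$ simply connected. Assume that it has a local section near every point of $T$, and that it is a fiber bundle with connected fiber $F$ over the complement $T^\circ$ of a proper analytic subset. Then
\begin{equation}\label{eq:nori}
\pi_1(F)\longrightarrow\pi_1(X)\quad\text{is surjective.}
\end{equation}
Indeed, the image is normal, and the cokernel is a quotient of $\pi_1(T^\circ)$ in which the local sections kill all meridians.

\begin{proposition}\label{prop:jac}
Let $C$ be a smooth spectral curve. The natural homomorphisms from $H_1(C,\Z)=\pi_1(\mathrm{Jac}\,C)$ to $\pi_1(J)$ and to $H_1(S',\Z)$ are surjective and have the same kernel.
\end{proposition}

\begin{proof}
Let $\rho:\cC'\to\cA'$ be the restriction of the universal curve. By Lemma~\ref{lem:base}, the space $\cA'$ is $2$-connected and $\pi_1(\cC')=\pi_1(\cC)=\pi_1(S')$. Surjectivity follows from \eqref{eq:nori}, applied to $J$ and to $\cC'$. In particular, $G=\pi_1(J)$ is Abelian.

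Let $\Delta\subset\cA'$ be a small ball, and choose a line bundle $\cL$ on $\rho^{-1}(\Delta)$ whose degree on the fibers is one less than the prescribed degree. The Abel map $x\mapsto\cL(x)$ to $J$ is defined away from the singular points of the fibers. These have codimension at least two in the manifold $\rho^{-1}(\Delta)$. So the Abel map determines a class in $H^1(\rho^{-1}(\Delta),G)$. Its restriction to a smooth fiber does not depend on $\cL$, and by \eqref{eq:nori} this restriction determines the class. The local classes therefore glue to a section of $R^1\rho_*G$.

Since the fibers of $\rho$ are connected and $H^2(\cA',G)=0$, the Leray spectral sequence lifts this section to $H^1(\cC',G)=H^1(S',G)$. Thus $H_1(C,\Z)\to G$ factors through $H_1(S',\Z)$.

Conversely, put $G'=H_1(S',\Z)$ and let $a\in H^1(S',G')$ be the canonical class. On the universal curve over the Picard stack, multiply the pull-back of $a$ by the first Chern class of the universal line bundle, and integrate over the fibers. We obtain an element of $H^1(J,G')=\mathrm{Hom}(G,G')$. The mixed K\"unneth component of the Chern class of a Poincar\'e bundle induces, up to sign, the standard isomorphism $H_1(\mathrm{Jac}\,C,\Z)\cong H_1(C,\Z)$. Hence the composite $H_1(C,\Z)\to G\to G'$ is the natural map up to sign, and the two kernels agree.
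\end{proof}

The family $Z\to\C$ is not proper, so it need not be topologically trivial. The stratification \eqref{eq:bundle} will take the place of properness.

\begin{theorem}\label{thm:compare}
The variety $M$ is connected, and $\pi_1(M)\cong H_1(S',\Z)$.
\end{theorem}

\begin{proof}
Put $X_\lambda=Z_\lambda$ for good $\lambda$, and $X_0=J$. Only these values of $\lambda$ will be considered. Let $X_\lambda^\alpha$ be the part of $X_\lambda$ lying over $\cI^\alpha$, and set $c(\alpha)=2h-1-\dim\cM_\lambda^\alpha$. By \eqref{eq:bundle}, this number does not depend on $\lambda$. For good $\lambda$, the $X^\alpha_\lambda$ are connected submanifolds of codimension $c(\alpha)$ that partition $X_\lambda$.

By Lemma~\ref{lem:codim}, $X_0^\alpha$ is non-empty of codimension $c(\alpha)$ whenever $c(\alpha)\leq1$. As $J$ is irreducible, there is exactly one index $o$ with $c(o)=0$. Thus $X_\lambda$ is connected for all good $\lambda$, and in particular $M\cong X_1$ is connected.

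By \eqref{eq:bundle}, and by Lemma~\ref{lem:codim} when $\lambda=0$, we have $\pi_1(X_\lambda^o)=\pi_1(\cI^o)$. Since $X_\lambda^o$ is Zariski open in $X_\lambda$, we get surjections
$$\pi_1(\cI^o)\longrightarrow\pi_1(X_\lambda).$$
We will show that their kernels $N_\lambda$ all coincide.

If $c(\alpha)=1$, then $\cM^\alpha$ defines an irreducible locally closed hypersurface in $Z$, smooth over $\C$. Near its general point, its complement in $Z$ lies over $\cI^o$. Its meridian thus gives a conjugacy class $\mu_\alpha$ in $\pi_1(\cI^o)$. Let $N$ be the normal subgroup generated by these classes. For all but finitely many good $\lambda$, the meridian of $X_\lambda^\alpha$ in $X_\lambda$ is $\mu_\alpha$ for each such $\alpha$, and so $N_\lambda=N$. Call these values {\it general}. They are dense in $\C$.

Now fix $\lambda$. The group $N_\lambda$ is normally generated by the boundaries of small discs in $X_\lambda$, transverse to the divisors in $X_\lambda\setminus X_\lambda^o$. Since $Z\to\C$ is a submersion, such a disc can be moved into $X_{\lambda'}$ for a nearby general $\lambda'$, with its boundary staying over $\cI^o$. Therefore $N_\lambda\subset N$.

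For the reverse inclusion, we prove that $\mu_\alpha\subset N_\lambda$ by descending induction on $\dim\cI^\alpha$. Take a small disc in $X_\lambda$, transverse to $X_\lambda^\alpha$ at a general point, and move it as before. Because $\cM^\alpha$ is smooth over $\C$, the new disc meets $X_{\lambda'}^\alpha$ exactly once, and transversally. Any other stratum $X_{\lambda'}^\beta$ that it meets has $\cI^\alpha$ in the closure of $\cI^\beta$, so $\dim\cI^\beta>\dim\cI^\alpha$. Put the disc in general position. Its boundary, which lies in $N_\lambda$, is then a product of one element of $\mu_\alpha^{\pm1}$ and of elements of classes $\mu_\beta^{\pm1}$ that lie in $N_\lambda$ by induction. Hence $\mu_\alpha\subset N_\lambda$.

We conclude that $\pi_1(M)\cong\pi_1(\cI^o)/N\cong\pi_1(J)$, and Proposition~\ref{prop:jac} completes the proof.
\end{proof}

\section{Spectral surfaces}\label{sec:surf}

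It remains to compute $H_1(S',\Z)$. The construction of $S$ makes sense for any collection of forms $\omega_i$ whose conjugates at each $p$ are distinct. We call the result a {\it spectral surface}. The meridian of $L_i$ projects to $r_i$ times a small loop around $p$. Hence $H_1(S,\Z)$ is the quotient of $H_1(\Sigma^\circ,\Z)$ by the $m_p$-th multiples of these loops, which is the group on the right of \eqref{eq:main}.

In the next two statements, $S$ is any spectral surface and $C\subset S$ is a compact curve of degree $n$ whose multiplicities $n_i$ are all positive. The numbers $\delta_i$ are defined by \eqref{eq:delta}.

\begin{lemma}\label{lem:minimal}
If the data are minimal, then every irreducible closed algebraic curve $Y\subset S$ disjoint from $C$ is compact.
\end{lemma}

\begin{proof}
The curve $C$ meets every component of every fiber of $S\to\Sigma$. So the smooth projective model $\overline Y$ of $Y$ has some degree $e>0$ over $\Sigma$. The polynomial $f$ of $C$ restricts to a rational section of the pull-back of $K_\Sigma^{n}$ to $\overline Y$, a line bundle of degree $en(2g-2)$. We compute its pole orders, each divided by the ramification index of $\overline Y\to\Sigma$ at the point.

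Over $\Sigma^\circ$, the order is $0$ at points of $Y$ and positive at points at infinity. At a point of $Y\cap L_i$ it is $\delta_i$, by \eqref{eq:order}.

Consider finally a point at infinity over $p\in D$. Among all conjugates of the forms at $p$, choose one, say $\omega_i$, for which $(\theta-\omega_i)/dz$ has the least pole order on this branch. The branch has no limit in $S$. So for every conjugate $\omega$ of any $\omega_j$, the function $(\theta-\omega)/dt_j$ has a pole, and we may replace the roots of $f$ by these conjugates without changing any orders. Each of the $n_i$ factors $\theta-\omega_i$ contributes more than $1-1/r_i$. By the choice of $\omega_i$, each other factor $\theta-\omega$ contributes at least as much as $\omega_i-\omega$. The total exceeds $\delta_i$.

If $Y$ is not compact, it follows that $-en(2g-2)>e\sum_p\delta(p)$. This contradicts minimality.
\end{proof}

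\begin{proposition}\label{prop:reduce}
Suppose that $\Sigma=\PP^1$, that the data are not minimal, and that $S$ contains no compact curve of negative self-intersection. Then $S$ has another presentation as a spectral surface over $\PP^1$, in which $C$ has degree less than $n$. After changing the coordinate $z$ on $\PP^1$ and translating $\theta=y\,dz$ by a rational $1$-form, the new presentation is given by
$$(z',y')=(z-\kappa/y,\ y)\ \text{ for some }\kappa\in\C^*,\qquad\text{or by}\qquad(z',y')=(y,\,-z).$$
If the original data are unramified, then so are the new data.
\end{proposition}

\begin{proof}
We begin with a way to recognize spectral surfaces. Suppose that $S$ is the disjoint union of an open set $\C^2$, with coordinates $(z',y')$ and symplectic form $dy'\wedge dz'$, and of finitely many closed affine lines. Suppose that $z'$ has a constant value in $\PP^1$ on each line $L$, and that a local parameter at this value is, near $L$, a unit times the $r'$-th power of an equation of $L$. Let $t'$ be an $r'$-th root of the parameter, and write $y'dz'=\psi\,dt'$. The form $d\psi\wedge dt'$ is regular and non-zero along $L$. So the polar part of $\psi$ in $t'$ has constant coefficients, and the regular part $u'$ is an affine coordinate on $L$. Thus $(t',u')$ is a chart of the kind used in Section~\ref{sec:spec}. The conjugates of the resulting forms are distinct because $S$ is separated. Hence $S$ is a spectral surface over the $z'$-line, where the ordinary fibers of $\C^2$ count as lines with $\omega=0$.

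A section of $S\to\PP^1$ would have self-intersection $-2$, so there is none. For each $p$, choose $i_p\in I_p$ with $\delta_{i_p}=\delta(p)$. By assumption, $\sum_p\delta(p)<2n$.

First assume that every $r_{i_p}$ equals $1$. Take $\infty\notin D$, and translate $\theta$ so that all $\omega_{i_p}$ vanish, at the cost of at most a simple pole at $\infty$. The lines $L_{i_p}$ are now ordinary fibers of $\C^2$. Along the fiber $L_\infty$ we have $y=\kappa/z-u/z^2$. Along each remaining line $L_i$, the function $y$ is a unit times $t_i^{-k_i}$, where $k_i\geq r_i$, and equality forces $r_i=1$. Moreover, $\sum_{i\in I_p\setminus\{i_p\}}k_in_i=\delta(p)$.

We have $\kappa\neq0$, since otherwise $y=0$ defines a section. Likewise, if $k_i=1$ then $(z-p)y\neq\kappa$ on $L_i$, since otherwise $y=\kappa/(z-p)$ defines a section. Put $z'=z-\kappa/y$. Along each remaining $L_i$, the function $z'-p$ is a unit times $z-p$. Along the line $\{y=0\}\subset\C^2$, the function $1/z'$ is a unit times $y$. The pair $(z',y)$ identifies $(\C^2\setminus\{y=0\})\cup L_\infty$ with $\C^2$, because $z'=-u/\kappa$ on $L_\infty$. So we obtain a new presentation, with no new ramification. Counting the zeros and poles of $y$ on $C$, we find that the new degree is
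$$C\cdot\{y=0\}=\sum_p\delta(p)-n<n .$$

Next assume that $r_i>1$ for some $i=i_p$. Subtract a polynomial in the inverse of the local coordinate from all exponential factors at $p$, so that $s=\deg q_i$ is not an integer. Let $b$ be its denominator, so that $2\leq b\leq r_i$, and put
$$\beta=\Big(1-\frac1b\Big)s-\frac1{b^2}\ \geq\ 0 .$$
In a Galois orbit of factors of degree $s$, at most one in $b$ has the same leading term as $q_i$. Distributing the term $n_i/r_i$ of \eqref{eq:delta} over the $r_in_i$ factors that come from $i$, we obtain
\begin{equation}\label{eq:ineq}
\delta(p)-n\ \geq\sum_{\deg q^{(k)}\neq s}\max\big(s,\deg q^{(k)}\big)+\sum_{\deg q^{(k)}=s}\beta .
\end{equation}
Thus $\delta(p)\geq n$, and there is only one such point $p$. If $s>2$, then $\beta\geq2-1/b-2/b^2\geq1$ and $\delta(p)\geq2n$, which is impossible. So $s\leq2-1/b$, and this gives $\beta\geq s-1$.

Move this point to $\infty$. Translate $\theta$ so that the above normalization holds there and $\omega_{i_p}=0$ at all finite $p$. Along each line outside $\C^2$, either $1/y$ or $y-c$, for some constant $c$, is a unit times a positive power of $t_i$. The only possible exception is a line at $\infty$ with $\omega_i=c\,dz$, but then $y=c$ would define a section. So $(z',y')=(y,-z)$ gives a new presentation. The new degree is the number of poles of $y$ on $C$. By \eqref{eq:ineq}, it is
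$$\sum_{p\neq\infty}\delta(p)+\sum_k\max\big(0,\deg q^{(k)}-1\big)\ \leq\ \sum_p\delta(p)-n\ <\ n,$$
where the $q^{(k)}$ are the exponential factors at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unram} and \ref{thm:ram}]
By Theorem~\ref{thm:compare}, we only need to compute $H_1(S',\Z)$. The surface $S$ contains no compact curve of negative self-intersection, by \eqref{eq:prop}. If the data are not minimal, apply Proposition~\ref{prop:reduce}, and delete those lines of the new presentation on which $C$ has multiplicity zero. The curves in $\cA$ are linearly equivalent, so they all avoid these lines, and the new surface still contains $S'$. After fewer than $n$ steps we reach a spectral surface $S''\supset S'$ with minimal data.

The set $S''\setminus S'$ is disjoint from $C$, and it contains no compact curve by Lemma~\ref{lem:base}. By Lemma~\ref{lem:minimal} it is finite. Hence $H_1(S',\Z)=H_1(S'',\Z)$, which is the group \eqref{eq:main}. If the formal type is unramified, then so are the data of $S''$, and all $m_p$ equal $1$.
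\end{proof}

\begin{corollary}
The subvariety of $M$ on which the determinant is a fixed connection of rank one is connected, and its fundamental group is the torsion subgroup of $\pi_1(M)$. In particular, it is simply connected if the formal type is unramified.
\end{corollary}

\begin{proof}
The determinant maps $M$ to a torsor under $H^1(\Sigma,\C^*)$. Tensoring with flat line bundles shows that this map is a fiber bundle. On fundamental groups it agrees with the map $E\mapsto\det\overline E$ to $\mathrm{Pic}(\Sigma)$, which is defined on $\cB$ and restricts on $\mathrm{Jac}\,C$ to a translate of the norm. So it induces the natural map $H_1(S',\Z)\to H_1(\Sigma,\Z)$, which is the projection of \eqref{eq:main} onto $\Z^{2g}$. Since the base is aspherical, the homotopy sequence gives the result.
\end{proof}

\begin{corollary}
Every finite Abelian group is the fundamental group of a generic wild character variety on $\PP^1$.
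\end{corollary}

\begin{proof}
Write the group as $\bigoplus_{j=1}^k\Z/m_j\Z$, and let $n=m_0\geq2$ be a common multiple of the $m_j$. For $0\leq j\leq k$, take a point with $n/m_j$ pairwise non-conjugate factors $cz^{-1/m_j}$, each of multiplicity one. Add many tame points with $n$ distinct eigenvalues, and choose the $\xi_i$ very general subject to the Fuchs relation. The formal type is then generic and minimal. A product of sufficiently many regular semisimple conjugacy classes is a full coset of $\SL(n,\C)$, so $M$ is non-empty, and its dimension grows with the number of tame points. Now \eqref{eq:main} gives the required group.
\end{proof}

\begin{remark}
{\rm For $n=2$ and two points of $\PP^1$, each with the factor $z^{-1/2}$, we get the monodromy surface of the Painlev\'e III equation of type $D_8$. Here $\delta(p)=2$ at both points, so the data are minimal and $\pi_1(M)=\Z/2\Z$. A middle convolution turns this into a formal type of rank four, with an additional tame summand of multiplicity two at each point. There $m_p=1$ and $\delta(p)=3$. Proposition~\ref{prop:reduce} leads back to rank two, so the fundamental group is again $\Z/2\Z$. Thus \eqref{eq:main} can fail if it is applied to data that are not minimal.}
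\end{remark}

\end{document}
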